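\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Samp}{\mathsf{Samp}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\bits}{\{0,1\}}

\title{Explicit Permutation Codes for Deletions\\ Beyond the Gilbert--Varshamov Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code of permutations of length $n$ that corrects $t$ deletions, or equivalently has Ulam distance greater than $t$, needs about $t\log n$ bits of redundancy. The Gilbert--Varshamov argument gives $2t\log n$ bits, with no efficient algorithms. We show that efficient codes beat this bound by a constant factor. For every fixed $t$ and $\epsilon>0$, we construct permutation codes with redundancy $(\frac{43}{22}+\epsilon)t\log n$ and deterministic polynomial-time encoding and decoding. We first attach to each permutation a noisy, anonymous template. Relative to a shared template, moving a symbol typically changes one coordinate of a vector, so a Reed--Solomon syndrome applies. We then give a polynomial-time correlated sampler, which ensures that few templates occur among the permutations confusable with a given one.
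\end{abstract}

\section{Introduction}

A permutation $y$ of $[n]=\{1,\dots,n\}$ is written down as a sequence, and an adversary deletes $t$ of its entries. The receiver sees which symbols are missing, but not where they were. We want a large set of permutations from which $y$ can always be recovered.

Levenshtein~\cite{Lev92} solved the case $t=1$ with redundancy $\log n$. For fixed $t$, Farnoud, Skachek, and Milenkovic~\cite{FSM13} placed the optimal redundancy between $t\log n-O(1)$ and $2t\log n+O(1)$. Their upper bound is of Gilbert--Varshamov type: a permutation is confusable with $O(n^{2t})$ others, and codewords are chosen greedily. This leaves two questions. Can the coefficient $2$ be lowered by an absolute constant, and can this be done efficiently? We answer both affirmatively. We do not determine the optimal coefficient.

\paragraph{Motivation}
In rank modulation, a flash memory stores data in the relative order of the charges of its cells. An unreadable cell deletes one symbol of the stored permutation, and a cell that leaks badly moves one symbol to an arbitrary place~\cite{FSM13,GYF16}. Both errors are governed by the Ulam distance, which is $n$ minus the length of a longest common subsequence.

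\subsection{Related work}

Wang, Nguyen, Chee, and Vu~\cite{WNCV24} improved the lower-order term of the Gilbert--Varshamov bound for permutations, and constructed efficiently decodable codes with redundancy $(3t-1)\log n+o(\log n)$. Systematic permutation codes of order-optimal redundancy appear in~\cite{WBN26}. Over fixed alphabets, En Gad~\cite{EnG26} recently lowered the existential coefficient from $2t$ to $2t-1$, and explicit codes have reached $2t$~\cite{BWHV26,GSY26} and $2t-1$~\cite{Exp26}. In all of these bounds, the cost per deletion is at least $(2-o(1))\log n$ for large $t$.

We build on several known ideas. Cutting a sequence at markers, so that its blocks can be treated separately, is common in coding for deletions~\cite{BGZ18,CJLW18,CGMR19}. Hashing a color so that it avoids the colors of confusable words is syndrome compression~\cite{SGB20,LGF25}. Our sampler is an efficient substitute for min-wise correlated sampling~\cite{Bro97,KT02}, and its guarantee resembles the Poisson matching lemma~\cite{LA21}. It merges lists along a binary tree, as in~\cite{Wag02}, using a smoothed form of priority sampling~\cite{DLT07}. We remove the randomness with the compress-or-random argument of catalytic computation~\cite{CLMP25}; see also~\cite{BWHV26} on saving the cost of a seed in synchronization codes.

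\subsection{Channel model}

Let $S_n$ be the set of permutations of $[n]$. On input $y\in S_n$, the channel outputs an arbitrary subsequence of $y$ of length at least $n-t$. Surviving symbols keep their values. Two distinct permutations are \emph{confusable} if they have a common subsequence of length $n-t$. A code $\mathcal C\subseteq S_n$ corrects $t$ deletions if it contains no confusable pair. Its redundancy is $\log n!-\log|\mathcal C|$.

\subsection{Our contributions}

\begin{thm}\label{thm:main}
For every fixed $t\ge2$ and $\epsilon>0$, and all large $n$, there is a code $\mathcal C\subseteq S_n$ that corrects $t$ deletions and has redundancy at most $(\frac{43}{22}+\epsilon)t\log n$. Its encoder and decoder are deterministic, use no advice, and run in time $n^{O_{t,\epsilon}(1)}$.
\end{thm}

There are two main ingredients.
\begin{itemize}
\item Moving one symbol shifts the positions of many others, so a syndrome of the position vector is of little use. We instead measure positions in a \emph{template}, obtained by replacing symbols with short hashes and making about $n^{0.9}$ random edits. Confusable permutations with a common template are separated by a checksum of about $1.45t\log n$ bits. Moreover, most of the permutations confusable with $y$ have template distributions within a factor of about $n^{0.3t}$ of that of $y$, because a few extra edits hide among the random ones.

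\item Correlated sampling turns this bound on likelihood ratios into a bound on the number of distinct templates near $y$. The usual method searches an exponentially large space. Theorem~\ref{thm:sampler} achieves the same effect for product distributions in polynomial time, even when the likelihood ratios are polynomially large.
\end{itemize}

\subsection{Organization}

Section~\ref{sec:prelim} reduces Theorem~\ref{thm:main} to the construction of a seeded sketch. Section~\ref{sec:templates} introduces templates. Section~\ref{sec:sampler} constructs the sampler, and Section~\ref{sec:sketch} combines the two. Open problems appear in Section~\ref{sec:open}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $t\ge2$ and $0<\delta<1/100$ are fixed and $n$ is large. Hidden constants may depend on $t$ and $\delta$, except that the constant in an exponent $O(\delta)$ depends only on $t$. We write $\log$ for the binary logarithm and $\ln$ for the natural one. The set $\mathcal N(y)$ consists of $y$ and the permutations confusable with it. It has size $O(n^{2t})$ and can be listed in polynomial time.

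\subsection{Hash functions}

For every constant $j$, there are $j$-wise independent functions from $O(\log n)$ bits to $O(\log n)$ bits with seeds of length $O(\log n)$. For even $j$, a sum of $j$-wise independent indicators with mean $\mu\ge1$ is zero with probability $O(\mu^{-j/2})$~\cite{BR94}.

To hash strings of polynomial length, we apply a random polynomial fingerprint of $O(\log n)$ bits and then a pairwise independent function. On a given set of polynomially many strings, the fingerprint is injective except with probability $1/n$, and in that case the hash values are pairwise independent. We call such a function a \emph{pairwise hash}. A hash with values in $(0,1]$ takes values in a grid whose mesh is a sufficiently small inverse polynomial.

\subsection{From seeded sketches to codes}

\begin{defn}[Certifiable property]
Let $r_1,\dots,r_Q$ be seeds of $\ell_0=O(\log n)$ bits each, where $Q=\poly(\log n)$. A property of an input and these seeds is \emph{certifiable} if there are polynomial-time tests $T_1,\dots,T_Q$ and a constant $c>0$ such that, for every input:
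\begin{itemize}
\item $T_i$ reads only the input and $r_1,\dots,r_i$;
\item if $T_1,\dots,T_{i-1}$ pass, then $T_i$ fails for at most an $n^{-c}$ fraction of the choices of $r_i$;
\item if all tests pass, then the property holds.
\end{itemize}
\end{defn}

A \emph{certifiable sketch} of length $b$ is a pair of seeded algorithms for which the following is certifiable, with input $y\in S_n$. The first algorithm computes $b$ bits from $y$. The second recovers $y$ from these bits and any subsequence of $y$ of length $n-t$. Both run in polynomial time.

\begin{lem}\label{lem:derand}
A certifiable sketch of length $b=O(\log n)$ yields a code in $S_n$ that corrects $t$ deletions, has redundancy $b+O((\log\log n)^2)$, and has deterministic polynomial-time encoding and decoding.
\end{lem}

\begin{proof}
We first describe a header code in $S_H$, where $H=\poly(\log n)$. Its first $H-O(\log H)$ symbols are arranged freely and carry the data. Their order is determined by the vector of successors, with one extra entry for the first symbol. Deleting $t$ symbols corrupts at most $2t$ entries, so a Reed--Solomon syndrome of $O(\log H)$ bits restores this vector. Each syndrome bit is stored $t+1$ times, as the order of a dedicated pair of the remaining symbols. This code corrects $t$ deletions and carries $\log H!-O(\log^2H)$ bits. Choose $H$ so that it holds the sketch, a counter in $\{0,\dots,Q\ell_0\}$, and at least $2Q\ell_0$ further bits. Let $R$ be the number of further bits.

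A message is a pair $(y,v)$, where $v\in\bits^R$ and the $H$ largest symbols of $y\in S_n$ appear in increasing order. The encoder reads the first $Q\ell_0$ bits of $v$ as seeds and runs the tests on $y$. If $T_i$ is the first to fail, it removes $r_i$ from $v$, and appends $i$ together with the rank of $r_i$ among the seeds that fail $T_i$. These fit in $\ell_0-1$ bits. The step shortens $v$ by one bit, and it can be undone in polynomial time given $y$.

The encoder repeats this step until all tests pass or $Q\ell_0$ steps have been made. In the first case it pads $v$ with zeros to length $R$. In the second case it finds passing seeds by exhaustive search, one seed at a time, and prepends them to $v$. Either way, it has $R$ bits that begin with passing seeds. It encodes these bits, the number of steps, and the sketch of $y$ with the header code. It then rearranges the $H$ largest symbols of $y$, within their positions, according to the header codeword.

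The decoder recovers the header from the large symbols. Undoing their rearrangement gives a subsequence of $y$. The seeds and the sketch then give $y$, and undoing the compression steps gives $v$. There are $2^Rn!/H!$ messages, so the redundancy is $\log H!-R=b+O(\log^2H)$.
\end{proof}

\section{Marker-based templates}\label{sec:templates}

Set $p=1/10$ and $\Gamma=100t+30$. Let $B\in[n^p,2n^p)$ and $\rho\in[n^{-p+2\delta},2n^{-p+2\delta})$ be powers of two. A \emph{digit} is a string of $\log B$ bits.

\subsection{The construction}

Let $\omega=(h,g)$ be a pair of independent hash functions, each $j$-wise independent for a large constant $j$. The function $h$ maps $[n]$ to strings of $(10t+3)\lceil\log n\rceil$ bits. The function $g$ maps sequences of $\Gamma$ digits to $\bits$, and takes the value $1$ with probability $\rho$. The set $\Omega$ of all $\omega$ has polynomial size.

Fix $x\in S_n$. The \emph{digit} of a symbol $b$ consists of the first $\log B$ bits of $h(b)$. Its \emph{letter} is the shortest prefix of $h(b)$, of length at least $\log B$, that is not a prefix of $h(b')$ for any other symbol $b'$ within distance $\Gamma$ of $b$ in $x$. Replacing symbols by letters gives a word $\sigma(x)$.

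The \emph{name} of a position $i\le n-\Gamma+1$ is the sequence of digits at positions $i,\dots,i+\Gamma-1$. The position is a \emph{marker} if $g$ maps its name to $1$. We cut the word into \emph{blocks} just before each marker. We call $\omega$ \emph{good} for $x$ if $h$ is injective, all names are distinct, and every block has length at most $n^{p-\delta}$. Letters are only used when $\omega$ is good.

Two given positions have the same name with probability $B^{-\Gamma}$. If all names are distinct, then $\lfloor n^{p-\delta}/2\rfloor$ given named positions contain no marker with probability $O(n^{-\delta j/2})$. Hence $\omega$ is good for $x$ with probability at least $1-n^{-10t}$.

An \emph{edit at position $i$} of a word $\sigma$ either deletes $\sigma_i$ or inserts a digit just before $\sigma_i$. Let $K$ be a large constant. A \emph{script} is a set of edits such that:
\begin{enumerate}
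\item each edit is at distance more than $\Gamma$ from the other edits, from all markers, and from both ends of the word;
\item an inserted digit is not a prefix of any letter within distance $\Gamma$ of its position;
\item each block has at most $K$ edits.
\end{enumerate}
Give weight $1/B$ to each deletion and $1/B^2$ to each insertion, and choose a script with probability proportional to the product of its weights. Applying it to $\sigma$ gives a \emph{template} $w$. We write $P_\sigma$ for the distribution of $w$.

The pair $(\sigma,w)$ determines the script. Indeed, the first edit is at the first position $i$ with $w_i\ne\sigma_i$, and it is a deletion exactly when $w_i=\sigma_{i+1}$. The later edits are found in the same way.

We record a template as a vector with one coordinate for the initial block and one for every possible name. A coordinate holds the edited block with that name, together with the name of the next marker, or $\bot$ if there is no such block. This vector determines $w$. In this form $P_\sigma$ is a product distribution, and each coordinate has polynomial support.

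The edits at one position have total weight at most $2/B$, and every subset of a script is a script. This has three consequences.
\begin{itemize}
\item A block of length at most $n^{p-\delta}+2t$ has normalizing constant in $[1,2]$.
\item Any $i$ given positions all carry edits with probability at most $(2/B)^i$.
\item Call a block \emph{crowded} if it has more than $K-2t$ edits. For large $K$, a given block is crowded with probability at most $(2n^{-\delta})^{K-2t}\le n^{-10t}$.
\end{itemize}

\subsection{Comparing confusable permutations}

Let $x$ and $y$ be confusable, and let $z$ be their lexicographically first common subsequence of length $n-t$. Each of the $t$ remaining symbols is \emph{moved}. It sits in one gap of $z$ in $x$, called its \emph{$x$-end}, and in one gap of $z$ in $y$, called its \emph{$y$-end}.

Link two ends if they are within distance $10\Gamma$, and call the connected components \emph{sites}. The \emph{neighborhood} of a site consists of its moved symbols and the symbols of $z$ within distance $4\Gamma$ of its ends. A site is \emph{interior} if it is at distance more than $10\Gamma$ from both ends of $z$. It is \emph{simple} if it is interior and has just one end, and \emph{complex} otherwise.

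We write $k$ for the number of simple sites, and $m=2t-k$ for the number of ends in complex sites. An interior complex site has at least two ends. Given $y$, the locations of the interior sites determine $x$ up to $O(1)$ choices. Therefore
\begin{equation}\label{eq:count}
\text{at most } O(n^{k+m/2}) \text{ permutations $x$ have $k$ simple sites with respect to $y$.}
\end{equation}

A simple site is \emph{rough} for $\omega$ if two symbols of its neighborhood have the same digit, or if $\Gamma$ consecutive symbols of its neighborhood, read in $x$ or in $y$, spell a name that $g$ maps to $1$. Given a script for $\sigma(x)$, a site is \emph{edited} if its neighborhood carries an edit. A simple site is \emph{spoiled} if it is rough or edited. The same terms apply to scripts for $\sigma(y)$.

\begin{lem}\label{lem:rare}
Fix $x$, $y$, and $i$ of their sites. Choose $\omega$ uniformly and then choose a script for $\sigma(x)$. The probability that $\omega$ is good for $x$, that the chosen simple sites are all spoiled, and that the chosen complex sites are all edited is at most $n^{-pi+O(\delta)}$. The same holds for $y$.
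\end{lem}

\begin{proof}
There are $O(1)$ ways to assign a cause to each site: a pair of equal digits, a marker name, or an edit. Fix one assignment.

A pair of symbols in a simple neighborhood includes a symbol of $z$ that belongs to no other neighborhood. So the digit coincidences are independent, each with probability $1/B$. Names read at two different simple sites agree with probability at most $B^{-\Gamma+2}\le n^{-10t}$. Given $h$, distinct names are independently mapped to $1$ with probability $\rho$. Given $\omega$, each required edit costs a factor of at most $2/B$. Multiplying these bounds proves the lemma.
\end{proof}

The next lemma shows that the template distributions near $y$ are dominated by few reference distributions. Take any set of simple sites that are not rough. \emph{Reverting} them in $\sigma(x)$ means deleting the moved symbol's digit at each $x$-end in the set, and inserting it at each $y$-end in the set. We call the resulting word $\tau$ a \emph{hybrid}. It has the same marker names as $\sigma(x)$, in the same order, and $P_\tau$ is defined as above.

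\begin{lem}\label{lem:hybrid}
Fix $y$, $\omega$, $k$, and $s$. There is a set $\mathcal R$ of pairs $(\tau,\Lambda)$, with $\tau$ a hybrid and $\Lambda\ge1$, such that
\[
\sum_{(\tau,\Lambda)\in\mathcal R}\Lambda=O\big(n^{3pt+(1-p)s+(3/2-p)m}\big)
\]
and the following holds. Suppose that $x$ has $k$ simple sites, that $\omega$ is good for $x$, and that $w$ is a template of $\sigma(x)$ with $s$ spoiled sites and no crowded block. Then, for some $(\tau,\Lambda)\in\mathcal R$, the distributions $P_{\sigma(x)}$ and $P_\tau$ differ in at most $2t$ coordinates, and $P_{\sigma(x)}(w)\le\Lambda P_\tau(w)$.
\end{lem}

\begin{proof}
Suppose that the unspoiled simple sites consist of $a$ $x$-ends and $a'$ $y$-ends, so that $a+a'=k-s$. Revert them to obtain $\tau$. This changes at most $2t$ blocks.

Extend the script of $w$ by one insertion at each reverted $x$-end and one deletion at each reverted $y$-end. The neighborhoods of these sites contain no edits, repeated digits, or marker names, and no block is crowded. So the extended set is a script for $\tau$, and it produces $w$. Comparing weights and normalizing constants, we may take
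\[
\Lambda=2^{2t}B^{2a+a'}=2^{2t}B^{k-s+a}.
\]
Let $\mathcal R$ consist of all pairs that arise in this way.

We count the hybrids for a fixed $a$. The word $\tau$ differs from the letters of $y$ only around the spoiled and complex sites. There are $O(n^{s+m/2})$ ways to locate these sites, and at most $n^m$ ways to choose the symbols inserted at complex sites.

At a spoiled $x$-end we only need the \emph{letter} of the inserted symbol, because this letter and $\omega$ determine the letters of its neighbors. The letter is either a digit, or a prefix of a neighbor's hash with the last bit flipped. So there are at most $B+O(\log n)\le2B$ choices, and there are at most $t-a$ such ends. The sum of all $\Lambda$ is therefore $O(n^{s+3m/2}B^{k-s+t})$. Substituting $k=2t-m$ gives the claim.
\end{proof}

\subsection{Labels}

A template $w$ of $\sigma(x)$ assigns a label to each symbol. If the letter of $b$ survives and is the $i$-th letter of $w$, then $\lab_x(b)=2i$. If it is deleted and would lie between positions $i$ and $i+1$ of $w$, then $\lab_x(b)=2i+1$. Labels are at most $4n$ and increase strictly along $x$, so they determine $x$.

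\begin{lem}\label{lem:labels}
Let $x,y$ be confusable, let $\omega$ be good for both, and let $w$ be a template of both $\sigma(x)$ and $\sigma(y)$. Say that a symbol of $z$ \emph{slips} if its two labels differ. Then:
\begin{enumerate}
\item Every simple site is edited for $x$ or for $y$.
\item The neighborhood of a site with $e$ ends contains at most $e/2$ slipping symbols. If it contains any, the site is edited for $y$. No other symbols slip.
\end{enumerate}
\end{lem}

\begin{proof}
By the definitions of letters and scripts, no letter of $w$ is a prefix of another letter within distance $\Gamma/2$.

Call a symbol of $z$ \emph{plain} if neither script deletes it. Edits are far apart, so any three consecutive symbols of $z$ include a plain one. We claim that plain symbols do not slip. From one plain symbol to the next, or from the start of the word to the first, the position in $w$ advances by at most $t+4$ under either labeling. By induction, the two positions assigned to a plain symbol $b$ are within distance $t+4$. Both hold a prefix of $h(b)$, so they coincide.

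Suppose next that a symbol $b$ of $z$ is deleted for $x$ but survives for $y$, at position $i$ of $w$. Measuring from the preceding plain symbol, position $i$ arises in $x$ within distance $t+5$ of $b$. It is not an inserted digit, because $b$ already carries an edit. Hence it is the letter in $\sigma(x)$ of another symbol close to $b$. Such a letter is not a prefix of $h(b)$, a contradiction. The symmetric case is identical.

So a slipping symbol $b$ is deleted by both scripts, and its two neighbors in $z$ are plain. If the gap before $b$ contained no end, both labels of $b$ would be one more than the label of its predecessor. The gap after $b$ is treated similarly. Thus both gaps contain ends. Slipping symbols are never adjacent in $z$, so they use disjoint pairs of ends. This proves the second statement.

Finally, suppose a simple site is edited for neither permutation. The two symbols of $z$ around its end are plain. Their positions in $w$ differ by $2$ under one labeling and by $1$ under the other, which is impossible.
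\end{proof}

\section{Correlated sampling in polynomial time}\label{sec:sampler}

Call a product distribution \emph{$C$-bounded} if it has at most $n^C$ coordinates, and each coordinate is supported on strings of length at most $n^C$, with explicitly given probabilities of at least $n^{-C}$.

\begin{thm}\label{thm:sampler}
For all constants $C\ge1$ and $\delta>0$, there are $N=\poly(n)$ and a seeded algorithm that maps a $C$-bounded distribution $P$ to a set $\Samp(P)$ of pairs $(u,w)$. Here $u$ is a tag and $w$ lies in the support of $P$. Given a list of at most $n^C$ such distributions on the same coordinates, the following is certifiable. The algorithm runs in polynomial time on every listed distribution, and:
\begin{enumerate}
\item[(a)] For every listed $P$ and every event $E$ that depends on at most $C$ coordinates, the number of $(u,w)\in\Samp(P)$ with $w\in E$ is $N(P(E)\pm n^{-C})$.
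\item[(b)] Fix a listed $P'$ and $\Lambda\ge1$. Consider the pairs $(u,w)$ that lie in $\Samp(P)$ for some listed $P$ that differs from $P'$ in at most $C$ coordinates and satisfies $P(w)\le\Lambda P'(w)$. There are at most $N\Lambda n^\delta$ such pairs.
\end{enumerate}
\end{thm}

Only the tests see the list. The set $\Samp(P)$ depends on $P$ and the seeds alone.

The rest of this section proves the theorem. We reveal a sample gradually, in stages whose likelihood ratios are small. Within a stage, we replace a product distribution by a measure of polynomial support whose weights depend smoothly on the distribution.

The constants $c_0,\eta,c_1,c_2,c_3$ below are chosen in that order. We then choose a sufficiently small inverse polynomial $\xi$, a sufficiently large polynomial $N$, a much larger polynomial $M$, and finally the meshes of the hash functions. Real numbers are rounded by a fixed rule to $n$ significant bits, which does not affect the estimates.

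\subsection{Noisy observations}

Let $S=\lceil\sqrt{\ln n}\rceil$, $\lambda=\lceil c_0\sqrt{\ln n}\rceil$, and $\ell=S\lambda$. The first seed specifies a pairwise hash $f$ from coordinate values to $\bits^\ell$. Its test checks that distinct values in the listed supports have images at Hamming distance at least $\ell/3$. For large $c_0$, this fails with probability $O(1/n)$.

An \emph{observation} $o$ of $w$ is obtained by flipping each bit of each $f(w_i)$ independently with probability $1/10$. Let $\widehat P$ be the law of $o$ when $w\sim P$. We say that $o$ \emph{decodes} to $w$ if every $o_i$ is within distance $\ell/8$ of $f(w_i)$. Among the listed supports, $o$ decodes to at most one $w$. For large $c_0$, a Chernoff bound shows that $o$ decodes to the true sample except with probability $n^{-C}/4$.

Suppose that $o$ decodes to $w$. In each coordinate, the likelihood of any other value is at most $9^{-\ell/12}\le n^{-C}$ times that of $w_i$. So $w_i$ accounts for at least half of the probability of $o_i$. For $P$, $P'$, and $w$ as in (b), it follows that
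\begin{equation}\label{eq:ratio}
\widehat P(o)\le2^C\Lambda\,\widehat{P'}(o).
\end{equation}

We reveal $o$ in $S$ stages, each exposing a \emph{chunk} of $\lambda$ bits in every coordinate. Given the earlier stages, the next chunks have a product distribution, and each chunk value has probability at least $10^{-\lambda}$.

\subsection{Thinning one stage}

Let $\nu$ be such a product distribution on chunks. Place the coordinates at the leaves of a complete binary tree of depth $D\le2C\ln n$, adding dummy coordinates if needed. Set
\[
A=\frac{c_2\ln n}{\ln\ln n},\qquad W=3c_2\ln n,\qquad \phi(\theta)=\frac{\cosh(\theta/A)}{\ln n}.
\]
Let $\gamma(\theta)=e^{-\phi(\theta)}/Z$ on $[-W,W]$ and $\gamma(\theta)=0$ elsewhere, where $Z$ makes $\gamma$ a probability density.

Since $\phi\le1$ for $|\theta|\le A\ln\ln n$, we have $Z\ge(2/e)A\ln\ln n$. The substitution $v=\sinh(\theta/A)/\ln n$ satisfies $|v|\le\phi$ and gives $\int\phi e^{-\phi/2}\,d\theta\le4A$. Hence
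\begin{equation}\label{eq:moment}
\int e^{\phi/2}\gamma\,d\theta\le1+\frac1Z\int\frac\phi2e^{-\phi/2}\,d\theta\le1+\frac{e}{\ln\ln n}.
\end{equation}

We assign to each node $v$ a measure $\mu_v$ on \emph{atoms}. An atom at a leaf $i$ is a chunk $a$ together with an index in $[M]$, and it has weight $\nu_i(a)/M$. An atom $\alpha$ at an internal node is a pair of atoms, one from each child. Let $\bar\mu(\alpha)$ be the product of their weights. With a pairwise hash $U$ into $(0,1]$, define
\begin{equation}\label{eq:thin}
\theta(\alpha)=\ln\frac{U(\alpha)}{M\bar\mu(\alpha)},\qquad
\mu_v(\alpha)=\frac{\bar\mu(\alpha)}{U(\alpha)}\,\gamma(\theta(\alpha))=\frac{e^{-\theta(\alpha)}\gamma(\theta(\alpha))}{M}.
\end{equation}
Atoms of weight zero are discarded. There is one fresh hash $U$ for each stage and each height, and it is shared by all distributions.

For a leaf $i$ below $v$, let $\Phi_i(\alpha)$ be the sum of $\phi(\theta)$ over the constituents of $\alpha$ at the internal nodes of the path from $i$ to $v$. Put $T=n^{c_1/2}$. The test for height $j$ checks the following at each node $v$ of that height.
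\begin{enumerate}
\item[(i)] Every assignment of chunks to at most $C$ leaves below $v$, including the empty assignment, has $\mu_v$-weight within $4^{j-D}\xi$ of its probability under $\nu$.
\item[(ii)] For every leaf $i$ below $v$, we have $\sum_\alpha\mu_v(\alpha)\min\{e^{\Phi_i(\alpha)/2},T\}\le(1+3/\ln\ln n)^j$.
\item[(iii)] There are at most $3Me^W$ atoms, each of weight at most $e^W/M$.
\end{enumerate}

\begin{lem}\label{lem:thin}
Consider polynomially many distributions $\nu$, where the polynomial does not depend on $M$. If $M$ is large and (i)--(iii) hold for all of them at height $j-1$, then they hold for all of them at height $j$, except with probability $O(1/n)$.
\end{lem}

\begin{proof}
By (iii), $Me^W\bar\mu(\alpha)\le e^{3W}/M\le1$. So, for a continuous uniform $U$, the variable $\theta$ covers all of $[-W,W]$. Changing variables gives
\[
\mathbb E\big[\mu_v(\alpha)F(\theta(\alpha))\big]=\bar\mu(\alpha)\int F\gamma\,d\theta
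\]
for every bounded $F$. A fine enough mesh makes the discretization error negligible for the functions used here.

Taking $F=1$, the expected weight in (i) is the product of the children's weights. Its error is at most $3\cdot4^{j-1-D}\xi$. For (ii), use $\min\{ab,T\}\le b\min\{a,T\}$ for $b\ge1$, together with~\eqref{eq:moment}. The expected sum is at most
\[
(1+3/\ln\ln n)^{j-1}(1+\xi)(1+e/\ln\ln n).
\]
In both cases the terms are pairwise independent and lie in $[0,Te^W/M]$, and their sum has mean at most $2T$. So the variance is at most $2T^2e^W/M$.

The number of surviving atoms has mean and variance at most $2Me^W$, and the bound on their weights follows from~\eqref{eq:thin}. Chebyshev's inequality and a union bound complete the proof.
\end{proof}

Conditions (i)--(iii) clearly hold at the leaves. Write $\mu$ for the measure at the root. Call a root atom \emph{steep at $i$} if $\Phi_i>\eta A$, and \emph{wild at $i$} if $\Phi_i>c_1\ln n$. Choose $c_2\ge\max\{12c_1,(12C+2)/\eta\}$. At the root, the bound in (ii) is at most $\exp(6C\ln n/\ln\ln n)$. By Markov's inequality,
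\begin{equation}\label{eq:tails}
\mu(\text{steep at }i)\le\zeta:=e^{-\ln n/\ln\ln n},\qquad \mu(\text{wild at }i)\le n^{-c_1/3}.
\end{equation}

\begin{lem}\label{lem:smooth}
Let $\nu$ and $\nu'$ differ only on a set $I$ of at most $C$ leaves, and let $\mu$ and $\mu'$ be their root measures. Let $\alpha$ be an atom of $\mu$, with chunks $a_i$, that is wild at no leaf. Put $d_i=\ln(\nu_i(a_i)/\nu_i'(a_i))$. Then $\mu'(\alpha)>0$ and
\[
\Big|\ln\frac{\mu(\alpha)}{\mu'(\alpha)}-\sum_{i\in I}d_i\Big|\le\sum_{i\in I}|d_i|\big(e^{3\Phi_i(\alpha)/A}-1\big).
\]
\end{lem}

\begin{proof}
We prove the corresponding statement at every node, by induction on the height. It is trivial at the leaves. At an internal node, let $d$ be the logarithm of the ratio of the two values of $\bar\mu$. We have $|d_i|\le3\lambda$ and $e^{3\Phi_i/A}\le(\ln n)^{1/4}$. So the induction hypothesis gives
\[
|d|\le3C\lambda(\ln n)^{1/4}\le A.
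\]

The two values of $\theta$ differ by $d$. Since $|\phi'|\le\phi/A$, the function $\phi$ grows by a factor of at most $e$ between them. In particular, the second value has $\phi\le ec_1\ln n$, which places it in $[-W,W]$. So the atom survives for $\nu'$ as well.

By~\eqref{eq:thin}, the new logarithmic ratio differs from $d$ by the change in $\phi$. This is at most $3|d|\phi(\theta)/A$. The inequality $1+3\phi/A\le e^{3\phi/A}$ now closes the induction.
\end{proof}

\subsection{Combining the stages}

A \emph{tilt} is a vector $b\in\mathbb Z^S$ with $\sum_j|b_j|\le4C\ell$. There are $(O(\log n))^S=n^{o(1)}$ tilts. We define a branching process for each distribution $P$ and tilt $b$.

The process begins with the particles $1,\dots,N$. A particle $u$ alive before stage $j$ carries the chunks $o(u)$ of the earlier stages. Apply the thinning procedure to the law of the next chunks under $\widehat P$, given $o(u)$, and let $\mu$ be the result. For each root atom $\alpha$, the pair $(u,\alpha)$ becomes a particle of the next generation if
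\[
V_j(u,\alpha)\le e^{b_j}\mu(\alpha).
\]
Here $V_j$ is a fresh pairwise hash into $(0,1]$, shared by all processes. For large $M$, the threshold is at most $1$.

The tests cover every listed $P$ and every tilt. Put $N_j=Ne^{b_1+\dots+b_j}$ and $\xi'=2^{C\lambda+2}\xi$. The test for $V_j$ checks that
\begin{equation}\label{eq:martingale}
\sum_{u\text{ in generation }j}\widehat P(E\mid o(u))=N_j\big(\widehat P(E)\pm j\xi'\big)
\end{equation}
for every event $E$ that fixes the complete observations of at most $C$ coordinates. There are polynomially many such events. The trivial event shows that generation $j$ has at most $2N_j$ particles. This bound does not depend on $M$, so Lemma~\ref{lem:thin} applies to all current particles at once.

To see that the test rarely fails, apply (i) to each parent. The expected sum over its children is $e^{b_j}(\widehat P(E\mid o(u))\pm2^{C\lambda}\xi)$. The variance of the total is at most its mean, and $N_j\ge Ne^{-4C\ell}$. Chebyshev's inequality therefore gives failure probability $O(1/n)$ for large $N$.

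For the tilt $b=0$, the same test also tracks steep and wild atoms. Fix a leaf $i$. Let $X_{j,a}N$ be the number of particles in generation $j$ that used at least $a$ atoms steep at $i$. Let $Y_jN$ be the number that used an atom wild at $i$. The test checks that
\[
X_{j,a}\le X_{j-1,a}+\zeta X_{j-1,a-1}+\xi',\qquad Y_j\le Y_{j-1}+2n^{-c_1/3}+\xi'.
\]
These follow from~\eqref{eq:tails} by the same second-moment argument. With $J=\lceil c_3\ln\ln n\rceil$, they imply
\[
X_{S,J}\le2(S\zeta)^J+2^S\xi',\qquad Y_S\le S(2n^{-c_1/3}+\xi').
\]
Both bounds are below $n^{-3C}$ for large $c_1,c_3$ and small $\xi$.

We can now define $\Samp(P)$. Run the process with $b=0$. Discard a final particle $u$ if, at some leaf, it used a wild atom or at least $J$ steep atoms. Also discard it if $o(u)$ does not decode to a point in the support of $P$. Output $(u,w)$ for each remaining particle, where $w$ is the decoding of $o(u)$.

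\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
There are $O(SD)$ seeds, each of $O(\log n)$ bits. Each test runs in polynomial time once the earlier tests have passed.

For (a), sum~\eqref{eq:martingale}, with $j=S$ and $b=0$, over the observations of the relevant coordinates that decode into $E$. The same equation, applied to one coordinate at a time, bounds the number of particles that fail to decode. Together with the bounds on $X_{S,J}$ and $Y_S$, this gives (a) for small $\xi$.

For (b), consider $(u,w)\in\Samp(P)$, and let $\alpha_1,\dots,\alpha_S$ be the root atoms used by $u$. Let $\mu_j$ and $\mu_j'$ be the root measures for $P$ and $P'$, given the first $j-1$ stages of $o(u)$. Define
\[
b_j=\Big\lceil\ln\frac{\mu_j(\alpha_j)}{\mu_j'(\alpha_j)}\Big\rceil.
\]
Choose $\eta$ so that $3C\ell(e^{3\eta}-1)\le(\delta/4)\ln n$. The error terms of Lemma~\ref{lem:smooth}, summed over all stages, are then at most
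\[
3C\ell(e^{3\eta}-1)+3C\lambda J(\ln n)^{1/4}\le(\delta/2)\ln n.
\]
The main terms have absolute values summing to at most $3C\ell$, so $b$ is a tilt. By the chain rule, they add up to $\ln(\widehat P(o(u))/\widehat{P'}(o(u)))$. Hence~\eqref{eq:ratio} gives
\begin{equation}\label{eq:tilt}
e^{b_1+\dots+b_S}\le2^Ce^Sn^{\delta/2}\Lambda.
\end{equation}

Since $\mu_j(\alpha_j)\le e^{b_j}\mu_j'(\alpha_j)$ at every stage, $u$ is also a particle of the process for $P'$ with tilt $b$. That process has at most $2Ne^{b_1+\dots+b_S}$ final particles, and $u$ determines $w$. Summing over the $n^{o(1)}$ tilts that satisfy~\eqref{eq:tilt} proves (b).
\end{proof}

\section{The sketch}\label{sec:sketch}

By Lemma~\ref{lem:derand}, Theorem~\ref{thm:main} follows from the next statement on taking $\delta$ small.

\begin{thm}\label{thm:sketch}
There is a certifiable sketch of length $(\frac{43}{22}t+O(\delta))\log n$.
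\end{thm}

\subsection{Selecting keys}

Let $y$ be the input. Apply Theorem~\ref{thm:sampler}, with a large $C\ge10t$, to the following list: the distributions $P_{\sigma(x)}$ for all $x\in\mathcal N(y)$ and all $\omega$ good for $x$, together with the distributions of their hybrids.

A \emph{key} of $x$ is a triple $\kappa=(\omega,u,w)$, where $\omega$ is good for $x$ and $(u,w)\in\Samp(P_{\sigma(x)})$. The keys of $x$ depend only on $x$ and the seeds. A fresh pairwise hash \emph{selects} each triple with probability $n^\delta/(N|\Omega|)$, up to rounding.

Let $x$ and $y$ be confusable, with keys $\kappa'$ and $\kappa$ respectively. We say that $(y,\kappa)$ \emph{answers for} $(x,\kappa')$ if at least as many simple sites are spoiled for $(y,\kappa)$ as for $(x,\kappa')$. This relation is computable in polynomial time, and it always holds in at least one direction.

Put $d=\lfloor29t/20\rfloor$.

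\begin{lem}\label{lem:select}
Except with probability $n^{-\Omega(\delta)}$ over the selection, the following hold for all $k$ and $s$.
\begin{enumerate}
\item The permutation $y$ has a selected key. No selected key of any $x\in\mathcal N(y)$ has a crowded block.
\item At most $n^{3pt+(1-p)s+(3/2-p)m+O(\delta)}$ distinct triples occur as a selected key, with $s$ spoiled sites, of some $x$ with $k$ simple sites.
\item There are at most $n^{2t-m/2-2ps+O(\delta)}$ triples $(\kappa,x,\kappa')$ such that $x$ has $k$ simple sites, $\kappa\ne\kappa'$ are selected keys of $y$ and $x$, the pair $(x,\kappa')$ has $s$ spoiled sites, and $(y,\kappa)$ answers for it.
\item There are at most $n^{29t/20+O(\delta)}$ pairs $(x,\kappa)$ such that $\kappa$ is a selected key of both $x$ and $y$, the pair $(y,\kappa)$ answers for $(x,\kappa)$, and the two label vectors differ in more than $d$ entries.
\end{enumerate}
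\end{lem}

\begin{proof}
For fixed $\omega$, whether a given block is crowded, or given sites are spoiled or edited, depends on $O(1)$ coordinates of the template. By Theorem~\ref{thm:sampler}(a), the expected number of selected keys in such an event is $n^\delta$ times its probability, up to an error of $n^{\delta-C}$. Here the probability is over $\omega$ and the script.

The number of selected keys of $y$ has mean $(1+o(1))n^\delta$, so it is positive by Chebyshev's inequality. The expected number of selected keys with a crowded block is $O(n^{\delta+2t+1-10t})$. This proves the first statement. For the others we bound expectations. Markov's inequality then costs a factor of $n^\delta$.

For the second statement, fix $\omega$ and apply Theorem~\ref{thm:sampler}(b) to each pair in the set $\mathcal R$ of Lemma~\ref{lem:hybrid}. This gives at most $Nn^\delta\sum\Lambda$ keys without a crowded block. Now sum over $\omega$ and multiply by the selection probability.

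For the third statement, fix $x$. Both keys have at least $s$ spoiled sites, and distinct keys are selected independently. By Lemma~\ref{lem:rare}, the expected number of such pairs of keys is at most $n^{-2ps+O(\delta)}$. By~\eqref{eq:count}, there are $O(n^{2t-m/2})$ choices of $x$.

For the fourth statement, let $a$ be the number of slipping symbols. At most $t+a$ labels differ, so $a>9t/20$. By Lemma~\ref{lem:labels}, every simple site is spoiled for $x$ or for $y$. Since $(y,\kappa)$ answers for $(x,\kappa)$, at least half of them are spoiled for $y$.

Fix the number of ends and of slipping symbols at each site, and fix which sites are interior and which simple sites are spoiled for $y$. There are $O(1)$ such patterns. Each interior site contributes a factor of $n$ to the number of choices of $x$. By Lemma~\ref{lem:rare}, each site that must be spoiled or edited for $y$ contributes a factor of $n^{-p}$ to the probability. The exponent of $n$ is thus a sum of the following terms, up to $O(\delta)$.
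\begin{itemize}
\item Simple sites contribute at most $1-p/2$ each, on average.
\item An interior site with two ends contributes $1-p$ if it has a slipping symbol, and at most $1$ otherwise.
\item An interior site with $e\ge3$ ends contributes at most $1\le e(1-p)/2$.
\item A site that is not interior contributes at most $0$.
\end{itemize}
A site with $e$ ends has at most $e/2$ slipping symbols. So in every case the contribution is at most $e(1-p/2)$ minus the number of slipping symbols at the site. The total is at most $(2-p)t-a<29t/20$.
\end{proof}

\subsection{Colors}

Let $F$ be the least power of two with $F\ge4n$, and work modulo the least prime greater than $F$. A fresh seed gives $2t$-wise independent multipliers $\beta_1,\dots,\beta_n$, uniform in $\{1,\dots,F\}$. Given a key of $x$, define
\[
\mathrm{syn}(x)=\Big(\sum_{b=1}^n\beta_b\,\lab_x(b)\,b^i\Big)_{0\le i<d}.
\]
Let $\chi$ be a pairwise hash of permutations with $\Theta(n^{29t/20-d+c\delta})$ values. Here $c=c(t)$ exceeds the constant in Lemma~\ref{lem:select}(4) by at least $1$. The \emph{color} of $(x,\kappa)$ is $(\kappa,\mathrm{syn}(x),\chi(x))$. Each key admits at most $n^{29t/20+O(\delta)}$ colors.

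Let $\kappa$ be the lexicographically first selected key of $y$. Call $(x,\kappa')$ a \emph{rival} if $\kappa'$ is a selected key of $x$ and $(y,\kappa)$ answers for $(x,\kappa')$.

\begin{lem}\label{lem:colors}
Suppose that the conclusions of Lemma~\ref{lem:select} hold. Then the rivals have at most $n^{43t/22+O(\delta)}$ distinct colors. Except with probability $O(n^{-\delta})$ over $\beta$ and $\chi$, no rival has the color of $(y,\kappa)$.
\end{lem}

\begin{proof}
A rival with the color of $(y,\kappa)$ has key $\kappa$. By Lemma~\ref{lem:labels}, its labels differ from those of $y$ in at least one and at most $2t$ entries. Any $d$ columns of a Vandermonde matrix with $d$ rows are independent. So the syndromes differ whenever at most $d$ labels differ.

If more than $d$ labels differ, fix all but $d$ of the relevant multipliers. At most one choice of the remaining ones makes the syndromes equal, so this happens with probability at most $n^{-d}$. Taking $\chi$ into account, the colors agree with probability $O(n^{-29t/20-c\delta})$. Lemma~\ref{lem:select}(4) and a union bound give the second claim.

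We now count colors. Rivals with key $\kappa$ contribute at most $n^{29t/20+O(\delta)}$. Group the other rivals by $k$ and by their number $s$ of spoiled sites. Counting keys with Lemma~\ref{lem:select}(2), and then the colors of each key, bounds the number of colors in a group by $n^{E_1+O(\delta)}$. Counting the rivals themselves with Lemma~\ref{lem:select}(3) bounds it by $n^{E_2+O(\delta)}$. With $p=1/10$, these exponents are
\[
E_1=\frac74t+\frac9{10}s+\frac75m,\qquad E_2=2t-\frac15s-\frac12m.
\]
There are $O(1)$ groups, and
\[
\min\{E_1,E_2\}\le\frac2{11}E_1+\frac9{11}E_2=\frac{43}{22}t-\frac{17}{110}m\le\frac{43}{22}t.\qedhere
\]
\end{proof}

\subsection{Encoding and decoding}

\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
Let $G$ be a final pairwise hash of colors. Its range is a power of two, about $n^\delta$ times the bound in Lemma~\ref{lem:colors}. The sketch of $y$ is the image under $G$ of the color of $(y,\kappa)$. It has the stated length. Except with probability $O(n^{-\delta})$, no rival's color has the same image.

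This last event and the conclusions of Lemmas~\ref{lem:select} and~\ref{lem:colors} can be checked in polynomial time, by listing $\mathcal N(y)$ and all its keys. We append these three tests to those of Theorem~\ref{thm:sampler}, in the order in which their seeds were introduced. Assume that all tests pass.

The decoder lists the $O(n^t)$ permutations $x$ that contain the received subsequence. They all belong to $\mathcal N(y)$, so their selected keys can be computed in polynomial time. It keeps the pairs $(x,\kappa')$ whose color is mapped to the sketch. It then outputs the permutation of any kept pair that answers for no kept pair with a different permutation.

The pair $(y,\kappa)$ is kept, and it qualifies because no rival is kept. If $(x,\kappa')$ is kept and $x\ne y$, then $(y,\kappa)$ does not answer for it. Hence $(x,\kappa')$ answers for $(y,\kappa)$, and it does not qualify. The output is therefore $y$.
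\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item For large $t$, the optimal redundancy per deletion lies between $\log n$ and about $\frac{43}{22}\log n$. The largest single loss in our construction is the $\frac9{20}t\log n$ bits spent on slipping symbols. A labeling that avoids them would improve the coefficient considerably.

\item Our algorithms list all confusable permutations, so the exponent of the running time grows with $t$. We do not know how to beat the Gilbert--Varshamov coefficient in polynomial time when $t$ grows with $n$.
\end{itemize}

\end{document}
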